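\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newcommand{\qq}{\mathbb Q}
\newcommand{\nat}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\BB}{\overline{B}}
\newcommand{\sums}[1]{\mathsf{\Sigma}{#1}^2}
\newcommand{\sos}[2]{\mathsf{\Sigma}_{#1}{#2}^2}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[The bound $2^n+1$ via Hensel's Lemma]{The bound $2^n+1$ on the Pythagoras number\\ via Hensel's Lemma}
\author{Claude}
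\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\geq 1$ and let $K$ be a field over which all function fields of curves have Pythagoras number at most $2^n$.
By a theorem of Becher and Zaninelli, every finite extension of $K(\!(t_1)\!)\dots(\!(t_r)\!)(\!(t_{r+1},t_{r+2})\!)$ has Pythagoras number at most $2^n+1$.
An elementary proof is given, which needs no local-global principle, no field patching and no resolution of singularities of surfaces.
Its main step applies Hensel's Lemma to an explicit point on a conic.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E25, 12D15, 12J10
\end{abstract}

\maketitle

\section{Introduction}

In 1934, E.~Witt \cite{Wit34} showed that, in the function field of a curve over $\rr$, every sum of squares is a sum of two squares.
Over $\rr(\!(t)\!)$ a third square may be needed \cite[Example 3.10]{TVGY06}, but a fourth one never is \cite{BGVG14}.
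This article gives an elementary reason why passing to power series costs at most one square.

For a commutative ring $R$ and $m\in\nat$, we write $\sums R$ for the set of sums of squares in $R$ and $\sos mR$ for the set of sums of $m$ squares.
A field $F$ is \emph{nonreal} if $-1\in\sums F$, and \emph{real} otherwise.
Its \emph{Pythagoras number} $p(F)$ is the least $m$ with $\sums F=\sos mF$, or $\infty$ if there is none.
The finite extensions of $F(X)$ are called \emph{function fields in one variable over $F$}.

M.D.~Choi, Z.D.~Dai, T.Y.~Lam and B.~Reznick \cite{CDLR82} proved that $p(\rr(\!(t_1,t_2)\!))=2$, and Y.~Hu \cite[Theorem 5.1]{Hu15} obtained the bound $3$ for the finite extensions of this field.
K.J.~Becher and M.~Zaninelli \cite[Theorem 1.2]{BZ22} generalised this bound as follows.

\begin{thm}[Corollary \ref{C:final}]\label{T:main}
Let $n\geq 1$ and $r\geq 0$ be integers, and let $K$ be a field all of whose function fields in one variable have Pythagoras number at most $2^n$.
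Then every finite extension $F$ of $K(\!(t_1)\!)\dots(\!(t_r)\!)(\!(t_{r+1},t_{r+2})\!)$ satisfies $p(F)\leq 2^n+1$.
\end{thm}

The proof in \cite{BZ22} combines a theory of square-effective B\'ezout rings, two finiteness theorems for valuations with nonruled residue field, and the local-global principles \cite[Theorem 3.1]{CTPS12} and \cite[Corollary 4.7]{HHK15}.
As mentioned there, earlier methods also apply.
The shortest such route known to us is to apply \cite[Corollary 4.7]{HHK15} to forms of dimension $2^n+2$, to classify the residue fields of the discrete valuations on $F$, and to bound their Pythagoras numbers by \cite[Theorem 6.13]{BGVG14}.
This still requires both local-global principles, and with them field patching and resolution of singularities of surfaces.
The bound for function fields was extended to henselian base fields with arbitrary value group in \cite[Theorem 1.4]{BDGMZ}, using patching over Berkovich curves \cite{Meh19}.

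We will prove Theorem \ref{T:main} without any of these results.
Consider first a sum of squares $f=a_0^2+\dots+a_m^2$ in a function field in one variable over a henselian valued field with residue field $K$.
We use $a_0,\dots,a_m$ themselves as projective coordinates.
The resulting curve has a reduction $C$ over $K$, which we allow to be singular, reducible and nonreduced.
For a general linear form $\ell$ with small rational coefficients, $h=f-\ell^2$ has only finitely many zeros on $C$, and none of them is real.
Up to factors of the same kind, $h$ is then a sum of $2^n$ squares on $C$ (Section~\ref{S:curves}), and this property lifts to the function field (Sections~\ref{S:lifting} and~\ref{S:fufi}).
The value group plays no role, so there is no induction on $r$.
Finally, Weierstrass division reduces Theorem~\ref{T:main} to the case of function fields (Section~\ref{S:series}).

Several ideas are borrowed.
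Subtracting one square in order to reach a sum of $2^n$ squares goes back to Y.~Pourchet \cite{Pou71}, and it is also the strategy of \cite{BZ22} and of O.~Benoist \cite{Ben25}.
Corollary~\ref{C:congruent} is akin to the openness result for $p$-adic curves in \cite[\S 2.2]{Ben25}, which is derived there from a theorem of K.~Kato.
Proposition~\ref{P:conic} is in the spirit of the Artin--Grothendieck comparison of the Brauer group of a relative curve with that of its special fibre \cite[\S 3]{Gro68}.
Its proof is an explicit instance of the principle that sufficiently positive sections deform; see \cite[Chapter II]{Kol96}, and \cite{BS26} for a recent use over henselian rings.
Bounds of the type of Proposition~\ref{P:curve}, for units in geometric rings, were studied by L.~Mah\'e \cite{Mah90}.
Proposition~\ref{P:reduction} extends the division argument of \cite[Theorem 5.20]{CDLR82} and \cite[Lemma 4.1]{Hu15} to finite extensions, by a use of Newton's method familiar from \cite{Art69}.
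Related reductions are obtained by patching in \cite{HHK13}.
Our contribution is the proof; the bounds themselves are known.

Apart from basic commutative algebra and valuation theory, as found in \cite{Eis95} and \cite{EP05}, we use three classical facts.
\begin{itemize}
\item \emph{Pfister's Theorem} \cite[Satz 2]{Pfi65}. The nonzero sums of $2^n$ squares in a field form a multiplicative group.
\item \emph{Hensel's Lemma} \cite[Theorem I.4.2]{Mil80}. Let $\OO$ be a henselian local ring with maximal ideal $\mfm$, let $\Phi:\OO^a\to\OO^b$ be a polynomial map, and let $x\in\OO^a$. If, modulo $\mfm$, we have $\Phi(x)\equiv 0$ and the differential of $\Phi$ at $x$ is surjective, then $\Phi$ has a zero congruent to $x$. (One reduces to the usual case $a=b$ by fixing $a-b$ coordinates.)
\item \emph{Weierstrass division} \cite[p.~139, Theorem 5]{ZS60}. If $k$ is a field and $c\in k[\![x,y]\!]$ satisfies $c(0,y)\neq 0$, then $k[\![x,y]\!]=k[\![x]\!][y]+c\,k[\![x,y]\!]$.
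\end{itemize}

Throughout, we fix $n\geq 1$, we set $N=2^n$, and we abbreviate
$$q(z)=z_1^2+\dots+z_N^2\quad\mbox{ for } z=(z_1,\dots,z_N).$$
All rings are commutative.
A prime ideal, or a point of a scheme, is called \emph{real} or \emph{nonreal} according to its residue field.

\section{Units on affine curves}\label{S:curves}

In Sections \ref{S:curves}--\ref{S:fufi}, we let $K$ be a field of characteristic $0$ all of whose function fields in one variable have Pythagoras number at most $N$.
Our first task is to carry this hypothesis over to singular curves.

\begin{rem}\label{R:nil}
In a $\qq$-algebra, $1+\nu$ is a square for every nilpotent element $\nu$, by the binomial series.
Hence a unit which is a sum of $m$ squares modulo the nilradical is itself a sum of $m$ squares.
\end{rem}

\begin{lem}\label{L:finite}
Let $L$ be a $K$-algebra which is finite-dimensional as a vector space.
Then $L^\times\cap\sums L\subseteq\sos NL$.
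If all residue fields of $L$ are nonreal, then $-1\in\sos{N-1}L$.
\end{lem}

\begin{proof}
By Remark \ref{R:nil} we may assume that $L$ is reduced, and then that it is a field.
For any $a\in L[X]\cap\sums{L(X)}$, the hypothesis on $K$ provides $g\in L[X]\setminus\{0\}$ and $z\in L[X]^N$ with $ag^2=q(z)$.

If $L$ is real, we apply this to $a\in L^\times\cap\sums L$. Comparing leading coefficients gives $a\in\sos NL$.
If $L$ is nonreal, we apply it to $a=X=(\frac{X+1}2)^2-(\frac{X-1}2)^2$.
As $Xg^2$ has odd degree, the terms of highest degree in $q(z)$ cancel, whereby $-1\in\sos{N-1}L$.
The same identity for $X$ then shows that $L=\sos NL$.
\end{proof}

The next statement is the well-known weak approximation property of spheres.

\begin{lem}\label{L:approx}
Let $L$ be a field of characteristic $0$, let $L_1,\dots,L_s$ be its completions at pairwise inequivalent discrete valuations, and let $\eta\in\sos NL\setminus\{0\}$.
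Then $\{z\in L^N\mid q(z)=\eta\}$ is dense in $\prod_{i=1}^s\{u\in L_i^N\mid q(u)=\eta\}$.
\end{lem}

\begin{proof}
Fix $z\in L^N$ with $q(z)=\eta$.
For a vector $a$ with $q(a)\neq 0$, let $\tau_a$ be the reflection along $a$.
Let $u_i\in L_i^N$ with $q(u_i)=\eta$.
Then $u_i=\tau_{a_i}\tau_{b_i}(z)$ for certain $a_i,b_i\in L_i^N$.
Indeed, if $q(z+u_i)\neq0$, take $a_i=z+u_i$ and $b_i=z$.
Otherwise $q(z-u_i)=4\eta\neq 0$; take $a_i=z-u_i$ and any $b_i$ orthogonal to $z$ with $q(b_i)\neq 0$, which exists as $N\geq 2$.
By \cite[Theorem 2.4.1]{EP05} there are $a,b\in L^N$ arbitrarily close to $a_i,b_i$ for all $i$.
Then $\tau_a\tau_b(z)$ is close to $u_i$ for all $i$.
\end{proof}

\begin{prop}\label{P:curve}
Let $A$ be a finitely generated $K$-algebra of Krull dimension at most $1$ and let $\eta\in A^\times\cap\sums A$.
Then $b^2\eta\in\sos NA$ for some $b\in A$ which has only finitely many zeros on $\mathsf{Spec}(A)$, all of them nonreal.
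\end{prop}

\begin{proof}
The elements $b$ with finitely many zeros, all nonreal, form a multiplicative set $S$, and the claim is that $\eta$ is a sum of $N$ squares in $S^{-1}A$.
By Remark~\ref{R:nil} we may therefore assume that $A$ is reduced.
Its total ring of fractions $Q$ is then a finite product of finite extensions of $K$ or of $K(X)$.
Thus $\eta\in\sos NQ$, by the hypothesis on $K$ and Lemma~\ref{L:finite}.
The integral closure $A'$ of $A$ in $Q$ is a product of fields and Dedekind domains, and it is a finite $A$-module.
Fix a non-zero-divisor $c\in A$ with $cA'\subseteq A$.

Lemma \ref{L:finite} for $A/cA$ gives $u\in A^N$ with $q(u)\equiv\eta\bmod cA$.
Only finitely many maximal ideals of $A'$ contain $c$.
In the completion of $A'$ at any of them, $\eta/q(u)$ has a square root $\varepsilon\equiv1\bmod c$, so that $q(\varepsilon u)=\eta$ and $\varepsilon u\equiv u\bmod c$.
Applying Lemma~\ref{L:approx} in each factor of $Q$, we find $z\in Q^N$ such that $q(z)=\eta$ and $c^{-1}(z-u)$ is integral at all these maximal ideals.

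We claim that $z$ has coordinates in $A_\mfp$ for every prime ideal $\mfp$ of $A$ which is minimal or real.
If $\mfp$ is minimal, then $A_\mfp=Q_\mfp$.
If $c\in\mfp$, then $z\in u+c(A'_\mfp)^N\subseteq A_\mfp^N$.
In the remaining case, $A_\mfp=A'_\mfp$ is the ring of a discrete valuation $v$ with real residue field, so $2\min_i v(z_i)=v(q(z))=0$.

Hence the ideal $\{b\in A\mid bz\in A^N\}$ lies in no minimal and in no real prime ideal.
Let $b_1,\dots,b_s$ generate it, and consider $b=\mu_1b_1^2+\dots+\mu_sb_s^2$ with positive $\mu_1,\dots,\mu_s\in\qq$.
Then $b$ has no real zero.
For $(\mu_1,\dots,\mu_s)$ outside finitely many proper subspaces of $\qq^s$, it lies in no minimal prime ideal.
Then $b\in S$ and $b^2\eta=q(bz)\in\sos NA$.
\end{proof}

\section{Lifting from the special fibre}\label{S:lifting}

Let $\OO$ be a henselian valuation ring, of any rank, with maximal ideal $\mfm$, residue field $K$ and fraction field $k$. Note that $\qq\subseteq\OO$.
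Let $E/k$ be a function field in one variable, and let $a_0,\dots,a_m\in E$ be such that $a_0\neq 0$ and $a_1/a_0$ is transcendental over $k$.

For $d\in\nat$, let $B_d\subseteq E$ be the $\OO$-module generated by the monomials of degree $d$ in $a_0,\dots,a_m$.
We call its elements \emph{forms of degree $d$}.
We set
$$B=\bigoplus_{d\in\nat}B_d,\qquad \BB=B/\mfm B,\qquad C=\mathsf{Proj}(\BB)\subseteq\mathbb P^m_K.$$
In this section and the next, the sign $\equiv$ between forms means equality in $\BB$, and the \emph{zeros} of a form are those of its residue on $C$.

Being finitely generated and torsion-free over a valuation ring, each $B_d$ is free.
Hence $\BB$ has the same Hilbert function as $B\otimes_\OO k\simeq k[a_0T,\dots,a_mT]\subseteq E[T]$, which is a domain of transcendence degree $2$ over $k$.
Therefore $C$ has dimension $1$.
We will use the following standard properties.
\begin{enumerate}[$(a)$]
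\item A form of positive degree has a zero on each $1$-dimensional irreducible component of $C$. If it vanishes identically on none of these, then it has only finitely many zeros.
\item Since $K$ is infinite, for any finite set of points of $C$ there is a form of degree $1$ vanishing at none of them.
\item If $e\geq 1$ and $\alpha,\beta\in B_e$ have no common zero, then $\BB_{d+e}=\alpha\BB_d+\beta\BB_d$ for all large $d$, by the Nullstellensatz.
\end{enumerate}

The following polynomials will serve as the starting point for Hensel's Lemma.

\begin{lem}\label{L:identity}
For $i\in\nat$ there exist homogeneous polynomials $U,V,W\in\qq[X,Y]$ of degree $2i$, with $W=(X+Y)^{2i}$, such that
$$XU^2+YV^2=(X+Y)W^2$$
and the ideal $(XU,YV,(X+Y)W)$ contains all monomials of degree $3i+1$.
\end{lem}

\begin{proof}
Embed $\qq[X,Y]$ in $\qq[s,t]$ by $X=s^2$ and $Y=-t^2$, and define $U,V\in\qq[X,Y]$ by
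$$(s\pm t)^{4i+1}=sU\pm tV.$$
The product of these two equations is the required identity.

The ideal $(sU,tV,(X+Y)W)$ of $\qq[s,t]$ contains $(s+t)^{4i+1}$, $(s-t)^{4i+1}$ and $(s+t)^{2i+1}(s-t)^{2i+1}$.
It thus contains every monomial in $s+t$ and $s-t$ of degree greater than $6i$, and so every homogeneous polynomial of such a degree.
In particular, a monomial of degree $3i+1$ in $X,Y$ can be written as
$$sP_1U+tP_2V+P_3(X+Y)W\quad\mbox{ with }P_1,P_2,P_3\in\qq[s,t].$$
We may discard from $sP_1$, $tP_2$ and $P_3$ all terms of odd degree in $s$ or in $t$.
What remains of them lies in $X\qq[X,Y]$, $Y\qq[X,Y]$ and $\qq[X,Y]$, respectively.
\end{proof}

\begin{prop}\label{P:conic}
Let $e\geq 1$ and $\alpha,\beta,\gamma\in B_e$.
Assume that $\alpha$ and $\beta$ have no common zero and that $\gamma\equiv\alpha+\beta$.
Then $\gamma=\alpha x^2+\beta y^2$ for some $x,y\in E$.
\end{prop}

\begin{proof}
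By $(c)$ we may fix $i\geq 1$ such that $\BB_{d+e}=\alpha\BB_d+\beta\BB_d$ for all $d\geq ie$.
Let $u,v,w\in B_{2ie}$ be the values at $(\alpha,\beta)$ of the polynomials $U,V,W$ from Lemma~\ref{L:identity}.
Consider the polynomial map between free $\OO$-modules of finite rank
$$\Phi:B_{2ie}\times B_{2ie}\times B_{2ie}\to B_{(4i+1)e},\qquad (x,y,z)\mapsto\alpha x^2+\beta y^2-\gamma z^2.$$
We have $\Phi(u,v,w)\equiv0$.
By the choice of $i$ and by Lemma~\ref{L:identity},
$$\BB_{(4i+1)e}=\sum_{j=0}^{3i+1}\alpha^j\beta^{3i+1-j}\,\BB_{ie}\ \subseteq\ \alpha u\BB_{2ie}+\beta v\BB_{2ie}+\gamma w\BB_{2ie}.$$
This says that the differential of $\Phi$ at $(u,v,w)$ is surjective modulo $\mfm$.
By Hensel's Lemma, $\Phi$ has a zero $(u',v',w')$ with $w'\equiv w=(\alpha+\beta)^{2i}$.
By $(a)$ the form $\alpha$ has a zero, and $w$ does not vanish there.
Hence $w'\neq0$, and we take $x=u'/w'$ and $y=v'/w'$.
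\end{proof}

We call a form of positive degree \emph{admissible} if it has only finitely many zeros and all of them are nonreal.
Products of admissible forms are admissible.

\begin{cor}\label{C:congruent}
Let $g\in B_d$ be admissible and let $g'\in B_d$ with $g'\equiv g$.
Then $gg'\in\sos NE\setminus\{0\}$.
\end{cor}

\begin{proof}
By $(b)$, choose $\ell\in B_1$ having no common zero with $g$.
The degree zero part of $(\BB/g\BB)[\ell^{-1}]$ is the coordinate ring of the zero scheme of $g$, so it is a finite-dimensional $K$-algebra with nonreal residue fields.
By Lemma~\ref{L:finite}, $-1$ is a sum of $N-1$ squares in it.
Clearing denominators, we obtain $e\geq 1$ and $y_1,\dots,y_{N-1}\in B_e$ such that $\ell^{2e}+y_1^2+\dots+y_{N-1}^2$ is divisible by $g$ in $\BB$.
Multiplying by an even power of $\ell$, we may assume that $y_1,\dots,y_{N-1}\in\ell B$ and that $d$ divides $e$.
Set
$$\alpha=\ell^{2e}\quad\mbox{ and }\quad\beta=(y_1+g^{e/d})^2+y_2^2+\dots+y_{N-1}^2.$$
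These forms have no common zero, because $\beta\in g^{2e/d}+\ell B$.
Moreover, for some $h\in B_{2e-d}$ we have
$$\alpha+\beta\equiv gh\equiv g'h.$$
As $\alpha+\beta$ does not vanish at the zeros of $\ell$, which exist by $(a)$, the forms $gh$ and $g'h$ are nonzero.
Since $\alpha$ is a square and $\beta\in\sos{N-1}E$, Proposition~\ref{P:conic} shows that $gh,g'h\in\sos NE$.
We conclude by Pfister's Theorem.
\end{proof}

\section{Function fields in one variable}\label{S:fufi}

We now put the two previous sections together, keeping their notation.

\begin{prop}\label{P:admissible}
Let $h\in B_2$ be admissible and a sum of squares of forms of degree $1$.
Then $h\in\sos NE$.
\end{prop}

\begin{proof}
By $(a)$ and $(b)$, choose $\ell_1\in B_1$ with finitely many zeros and then $\ell_2\in B_1$ vanishing at none of them.
The form $\rho=\ell_1^2+\ell_2^2$ has no real zero.
Each $1$-dimensional component of $C$ contains a zero of $\ell_1$, at which $\rho$ does not vanish.
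Hence $\rho$ is admissible, and so is $\sigma=h\rho$.

Let $A$ be the degree zero part of $\BB[\sigma^{-1}]$, so that $\mathsf{Spec}(A)$ is the complement in $C$ of the zeros of $\sigma$.
As $\sigma$ is a sum of squares of forms of degree $2$, the element $\eta=h/\rho=\sigma/\rho^2$ lies in $A^\times\cap\sums A$.
Proposition~\ref{P:curve} yields $b\in A$, with finitely many zeros, all nonreal, and $z\in A^N$ such that $b^2\eta=q(z)$.
Write $b=b'/\sigma^j$ and $z=z'/\sigma^j$ with $j\geq 1$, $b'\in B_{4j}$ and $z'\in(B_{4j})^N$.
After multiplying $b'$ and $z'$ by a power of $\sigma$ and increasing $j$ accordingly, we have
$$b'^2h\equiv\rho\,q(z').$$
Every zero of $b'$ is a zero of $b$ or of $\sigma$, so $b'^2h$ is admissible.
By Corollary~\ref{C:congruent} we get $b'^2h\,\rho\,q(z')\in\sos NE\setminus\{0\}$.
Since $b'^2$, $\rho$ and $q(z')$ lie in $\sos NE$, so does $h$, by Pfister's Theorem.
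\end{proof}

We recover the following case of \cite[Theorem 1.4]{BDGMZ}.

\begin{thm}\label{T:fufi}
Let $k$ be a field carrying a henselian valuation with residue field $K$.
Then $p(E)\leq 2^n+1$ for every function field in one variable $E/k$.
\end{thm}

\begin{proof}
Let $f\in\sums E\setminus\{0\}$.
Choose $x\in E$ transcendental over $k$.
In a representation of $f$ as a sum of squares, replace one nonzero term $a^2$ by
$$\Big(\frac{2ax}{1+x^2}\Big)^2+\Big(\frac{a(1-x^2)}{1+x^2}\Big)^2.$$
This gives $f=a_0^2+\dots+a_m^2$ with $a_0\neq 0$ and $a_1/a_0$ transcendental over $k$.
We define $B$ and $C$ from $a_0,\dots,a_m$ as in Section~\ref{S:lifting}.

For $\lambda_0,\dots,\lambda_m$ in the infinite set $I=\{\lambda\in\qq\mid 0<\lambda<\frac1{m+1}\}$, consider the following form of degree $2$:
$$h=f-\Big(\sum_i\lambda_ia_i\Big)^2=\Big(1-\sum_i\lambda_i^2\Big)\sum_ia_i^2+\sum_{i<j}(\lambda_ia_j-\lambda_ja_i)^2.$$
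The rational number $1-\sum_i\lambda_i^2$ is positive, hence a sum of squares in $\qq$.
So $h$ is a sum of squares of forms of degree $1$, and it has no real zero.

On each $1$-dimensional component of $C$, pick a point with coordinates in an algebraic closure of $K$.
The value of $h$ at these coordinates is a polynomial of degree $2$ in $\lambda_0,\dots,\lambda_m$.
The product of these finitely many nonzero polynomials does not vanish identically on $I^{m+1}$.
By $(a)$, we can therefore choose $\lambda_0,\dots,\lambda_m\in I$ so that $h$ is admissible.
Then $h\in\sos NE$ by Proposition~\ref{P:admissible}, whereby $f\in\sos{N+1}E$.
\end{proof}

\section{Power series in two variables}\label{S:series}

It remains to see that, in a finite extension of $k(\!(x,y)\!)$, every sum of squares comes from a function field in one variable, up to a square factor.

\begin{prop}\label{P:reduction}
Let $k$ be any field of characteristic $0$, let $F/k(\!(x,y)\!)$ be a finite field extension and let $f\in\sums F\setminus\{0\}$.
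Then $f\in F^{\times2}\cdot\sums E$ for some subfield $E\subseteq F$ which is isomorphic to a function field in one variable over $k(\!(t)\!)$.
\end{prop}

\begin{proof}
Set $R=k[\![x,y]\!]$.
Choose a primitive element $\theta$ of $F/k(\!(x,y)\!)$ whose minimal polynomial $P$ lies in $R[Z]$.
The domain $A=R[\theta]$ is finite over $R$, so it is a complete local ring \cite[Corollary 7.6]{Eis95}. Let $\mfm_A$ be its maximal ideal.
Multiplying $f$ by a nonzero square, we may assume that $f=a_0^2+\dots+a_m^2$ with $a_0,\dots,a_m\in A$.

As $A$ is integral over $R$, the nonzero ideal $fP'(\theta)\mfm_A$ contains some $c\in R\setminus\{0\}$.
Since $k$ is infinite, after a linear change of the variables $x,y$ we have $c(0,y)\neq0$.
With $R_0=k[\![x]\!][y]$, Weierstrass division gives $R=R_0+c^3R$.
Choose a monic polynomial $Q\in R_0[Z]$ congruent to $P$ modulo $c^3$.

The element $\delta=Q'(\theta)$ lies in $P'(\theta)+c^3A\subseteq P'(\theta)A^\times$, so it divides $c$ in $A$.
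As $Q(\theta)\in c^3A$, we can write $Q(\theta)=\delta^2\varepsilon$ with $\varepsilon\in cA$.
By Taylor's formula,
$$Q(\theta+\delta\varepsilon Z)=\delta^2\varepsilon\,\big(1+Z+\varepsilon Z^2G(Z)\big)\quad\mbox{ for some }G\in A[Z].$$
The last factor has the simple root $-1$ modulo $\mfm_A$, hence a root in $A$.
Thus $Q$ has a root $\theta'\in\theta+cA$.
It follows that $E=k(\!(x)\!)(y,\theta')$ is a function field in one variable over $k(\!(x)\!)$, and that
$$A=R_0[\theta']+cA.$$
For $0\leq i\leq m$, choose $b_i\in R_0[\theta']\subseteq E$ with $b_i-a_i\in cA$. Then
$$b_0^2+\dots+b_m^2\in f+cA\subseteq f\cdot(1+\mfm_A).$$
By Hensel's Lemma, every element of $1+\mfm_A$ is a square in $A^\times$.
Hence $f\in F^{\times2}\cdot\sums E$.
\end{proof}

\begin{cor}\label{C:final}
Let $n\geq1$ and $r\geq 0$, and let $K$ be a field, of any characteristic, such that $p(E)\leq2^n$ for all finite extensions $E$ of $K(X)$.
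Then every finite extension $F$ of $K(\!(t_1)\!)\dots(\!(t_r)\!)(\!(t_{r+1},t_{r+2})\!)$ satisfies
$$p(F)\leq2^n+1.$$
\end{cor}

\begin{proof}
In characteristic $2$ we have $p(F)=1$.
In odd characteristic, $-1$ is a sum of two squares and every element of $F$ is a difference of two squares, so $p(F)\leq3\leq2^n+1$.

Assume that $K$ has characteristic $0$, and set $k=K(\!(t_1)\!)\dots(\!(t_r)\!)$.
A composition of henselian valuations is henselian \cite[Corollary 4.1.4]{EP05}, so $k(\!(t)\!)$ carries a henselian valuation with residue field $K$.
By Theorem~\ref{T:fufi}, all function fields in one variable over $k(\!(t)\!)$ have Pythagoras number at most $2^n+1$.
By Proposition~\ref{P:reduction}, the same bound holds for $F$.
\end{proof}

\begin{rem}
The additional square enters at a single point, in the proof of Theorem~\ref{T:fufi}.
The form $f$ never has a real zero, but it may vanish on a whole component of $C$.
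When it has only finitely many zeros, Proposition~\ref{P:admissible} shows that $2^n$ squares suffice.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Art69} M.~Artin. Algebraic approximation of structures over complete local rings. \emph{Publ. Math. IH\'ES} 36 (1969), 23--58.

\bibitem{BDGMZ} K.J.~Becher, N.~Daans, D.~Grimm, G.~Manzano-Flores, M.~Zaninelli. Sums of squares in function fields over a henselian valued field. arXiv:2302.11425, version of September 2026.

\bibitem{BGVG14} K.J.~Becher, D.~Grimm, J.~Van Geel. Sums of squares in algebraic function fields over a complete discretely valued field. \emph{Pacific J. Math.} 267 (2014), 257--276.

\bibitem{BZ22} K.J.~Becher, M.~Zaninelli. Bounding the Pythagoras number of a field by $2^n+1$. arXiv:2210.02384.

\bibitem{Ben25} O.~Benoist. The Pythagoras number of fields of transcendence degree $1$ over $\qq$. arXiv:2506.21380.

\bibitem{BS26} M.~Bruneaux, F.~Scavia. Comb smoothing and local triviality of homogeneous spaces over a relative curve. arXiv:2607.02014.

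\bibitem{CDLR82} M.D.~Choi, Z.D.~Dai, T.Y.~Lam, B.~Reznick. The Pythagoras number of some affine algebras and local algebras. \emph{J. Reine Angew. Math.} 336 (1982), 45--82.

\bibitem{CTPS12} J.-L.~Colliot-Th\'el\`ene, R.~Parimala, V.~Suresh. Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves. \emph{Comment. Math. Helv.} 87 (2012), 1011--1033.

\bibitem{Eis95} D.~Eisenbud. \emph{Commutative algebra with a view toward algebraic geometry}. Springer, 1995.

\bibitem{EP05} A.J.~Engler, A.~Prestel. \emph{Valued fields}. Springer, 2005.

\bibitem{Gro68} A.~Grothendieck. Le groupe de Brauer III. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968, 88--188.

\bibitem{HHK13} D.~Harbater, J.~Hartmann, D.~Krashen. Weierstrass preparation and algebraic invariants. \emph{Math. Ann.} 356 (2013), 1405--1424.

\bibitem{HHK15} D.~Harbater, J.~Hartmann, D.~Krashen. Refinements to patching and applications to field invariants. \emph{Int. Math. Res. Not.} (2015), 10399--10450.

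\bibitem{Hu15} Y.~Hu. The Pythagoras number and the $u$-invariant of Laurent series fields in several variables. \emph{J. Algebra} 426 (2015), 243--258.

\bibitem{Kol96} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem{Mah90} L.~Mah\'e. Level and Pythagoras number of some geometric rings. \emph{Math. Z.} 204 (1990), 615--629; erratum, 209 (1992), 481--483.

\bibitem{Meh19} V.~Mehmeti. Patching over Berkovich curves and quadratic forms. \emph{Compos. Math.} 155 (2019), 2399--2438.

\bibitem{Mil80} J.S.~Milne. \emph{\'Etale cohomology}. Princeton University Press, 1980.

\bibitem{Pfi65} A.~Pfister. Zur Darstellung von $-1$ als Summe von Quadraten in einem K\"orper. \emph{J. London Math. Soc.} 40 (1965), 159--165.

\bibitem{Pou71} Y.~Pourchet. Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques. \emph{Acta Arith.} 19 (1971), 89--104.

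\bibitem{TVGY06} S.V.~Tikhonov, J.~Van Geel, V.I.~Yanchevski\u{\i}. Pythagoras numbers of function fields of hyperelliptic curves with good reduction. \emph{Manuscripta Math.} 119 (2006), 305--322.

\bibitem{Wit34} E.~Witt. Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper. \emph{J. Reine Angew. Math.} 171 (1934), 4--11.

\bibitem{ZS60} O.~Zariski, P.~Samuel. \emph{Commutative algebra}, Vol.~II. Van Nostrand, 1960.

\end{thebibliography}

\end{document}
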